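\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\Li{\mathop{\rm Li_2}\nolimits}
\newcommand\order{\mathop{\cal O}\nolimits}
\newcommand\eps{\epsilon}
\newcommand\av[1]{\left\langle #1\right\rangle}
\begin{document}

\begin{center}
{\Large\bf Several Unstable Particles Beyond One Loop}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We compute the non-factorizable virtual corrections of the pole scheme for any number of unstable particles, including cascade decays. Photon exchange is summed to all orders, and the electroweak two loop correction is given in full.
\end{abstract}

\section{Introduction}

This article deals with higher order corrections to reactions such as $e^+e^-\to W^+W^-\to4f$ or $t\to bW\to b\ell\nu$, in which several unstable particles are resonant at once. Their widths can be included gauge invariantly by expanding around the complex poles \cite{pole}. Aeppli, van Oldenborgh and Wyler \cite{AOW} extended this method to several charged resonances at one loop. Besides the on-shell corrections to production and decay one then needs non-factorizable corrections, in which a soft photon connects different stages of the reaction. They noted that their treatment of these would not suffice in higher orders.

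The one loop problem is now well understood. The non-factorizable corrections are known for pair production \cite{pair} and for any number of resonances that do not decay into each other \cite{many}. The complex mass scheme \cite{CMS} avoids the expansion, but it needs the full off-shell amplitude, which at two loops is out of reach for these reactions.

Less is known beyond one loop. Effective theories define the non-factorizable corrections to all orders \cite{CKSS,BCSZ}. In particular, Chapovsky, Khoze, Signer and Stirling \cite{CKSS} wrote the $L$ photon term for pair production as an $L$ loop momentum integral, which they estimated at high energy but did not evaluate. Explicit results exist for a {\em single\/} resonance. These are the resummation of soft logarithms \cite{Greco}, the $\order(\alpha\alpha_s)$ terms \cite{DHS}, and the recent $\order(\alpha^2)$ calculation of Ahmadova, Buonocore, Grazzini and Savoini \cite{ABGS}. The latter find an iteration of the one loop result plus a fermion loop term, propose an extension to all orders, and stress that this structure is special to one resonance. For $W$ pairs, multiple real emission has been summed and combined with an exponentiated virtual form factor \cite{JPS}.

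Here we evaluate the non-factorizable factor for an arbitrary tree of $n$ resonances. Photon exchange to all orders reduces to an $(n-1)$-fold integral whose integrand contains only logarithms and dilogarithms. We add the fermion loops, which completes the $\order(\alpha^2)$ correction. We also give the $\order(\alpha\alpha_s)$ terms and, for colourless resonances, the $\order(\alpha_s^2)$ terms. This supplies all two loop non-factorizable corrections that enter a second order cross section with resonant $W$, $Z$ and Higgs bosons. As far as we know, the two loop correction has not been computed before for any $n\geq2$. We do not obtain the $\order(\alpha_s^2)$ terms for top quarks, which are the ones missing in Ref.~\cite{tt}.

The method is to hold the decay times fixed until the end. Its ingredients are old: soft photon exponentiation \cite{YFS}, its coordinate space form for a heavy particle \cite{HQET}, the description of soft interference by decay times \cite{DKOS}, and the auxiliary lightlike vector of 't~Hooft and Veltman \cite{tHV}.

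We first fix the kinematics and say which contributions are computed. Section~\ref{sec:nf} contains the general result, and section~\ref{sec:two} applies it to one and two resonances. We then discuss its limits and its gauge invariance, and end with a recipe. The proofs are collected in the appendices.

\section{Decay Trees and Kinematics}
\label{sec:kin}

Resonance $r=1,\ldots,n$ has momentum $p_r$, charge $Q_r$ and pole position $M_r^2=m_r^2-im_r\Gamma_r$. Its velocity $v_r$, with $v_r^2=1$, is taken from on-shell projected momenta. The virtualities enter through
\begin{equation}
 z_r=\frac{p_r^2-M_r^2}{2im_r}=\frac{\Gamma_r}{2}-i\,\frac{p_r^2-m_r^2}{2m_r}\;.
\end{equation}
We give each resonance a proper lifetime $\tau_r$ and define the normalized complex average
\begin{equation}
 \av{f}=\int_0^\infty\prod_{r=1}^n\bigl(d\tau_r\,z_re^{-z_r\tau_r}\bigr)\,f(\tau)\;.
\end{equation}
The primary production takes place at vertex $0$, with position $x_0=0$. A resonance $r$ that is produced at vertex $r'$ decays at vertex $r$, with position $x_r=x_{r'}+\tau_rv_r$.

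To each vertex we attach half-lines, or rays, with direction $u_i$ and weight $q_i$:
\begin{itemize}
\item an outgoing stable particle gives $u_i\propto p_i$ and $q_i=Q_i$;
\item an incoming particle gives $u_i\propto-p_i$ and $q_i=-Q_i$;
\item a resonance gives two rays along $v_r$, with weight $Q_r$ at its production vertex and $-Q_r$ at its decay vertex.
\end{itemize}
The last two rays add up to the finite world line of the resonance. We normalize $u_i^2=1$ for massive particles. The weights at each vertex sum to zero.

The momenta are assumed generic. By this we mean that no two particles have the same velocity, and that for almost all $\tau$ rays of different vertices do not meet. There is one unavoidable exception: the first ray of a resonance runs through its decay vertex.

\section{Classes of Contributions}
\label{sec:classes}

For $|z_r|\ll m_r$ the loop momenta are either hard or of the order of the $z_r$. The leading term of the pole expansion is then \cite{CKSS,BCSZ}
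\begin{equation}
\label{eq:amp}
 {\cal A}=\frac{S(z_1,\ldots,z_n)\,H}{\prod_r(p_r^2-M_r^2)}\;.
\end{equation}
The hard part $H$ is the product of the on-shell production and decay amplitudes, summed over the spins of the resonances. It contains the factorizable corrections.

The non-factorizable factor $S=1+\ldots$ is the sum of the soft diagrams. In these the energetic particles have eikonal couplings, and a resonance carrying an extra soft momentum $K$ has the propagator $1/[2m_r(v_r\cdot K+iz_r)]$. Closed loops contain only massless fields. Both factors are defined in $4-2\eps$ dimensions, where scaleless integrals vanish.

Eq.~(\ref{eq:amp}) is the usual expansion by regions \cite{regions}, applied to each resonance, and we take it as given. Our task is to compute $S$. We use the $\overline{\rm MS}$ coupling $\alpha(\mu)$ of the theory without the heavy particles, and write
\begin{equation}
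 \beta=\frac{\alpha}{3\pi}N_f\;,\qquad N_f=\sum_{{\rm massless}\ f}N_c^fQ_f^2\;.
\end{equation}

\section{The Non-factorizable Corrections}
\label{sec:nf}

\subsection{Resummation}

Everything can be expressed through one integral, the exchange of a photon between two rays:
\begin{equation}
\label{eq:I}
 I_\eps(a,b;x)=a\cdot b\int_0^\infty\!ds\int_0^\infty\!dt\,
 \bigl[-(x+sa-tb)^2+i0\bigr]^{-1+\eps}\;.
\end{equation}
We sum it over pairs of rays at different vertices,
\begin{equation}
\label{eq:Omega}
 F_\eps=\sum_{r>r'}\sum_{i\in r}\sum_{j\in r'}q_iq_j\,I_\eps(u_i,u_j;x_r-x_{r'})\;,
 \qquad \Omega(\eps)=\frac{\alpha}{\pi}\,C_\eps F_\eps\;,
\end{equation}
with $C_\eps=\Gamma(1-\eps)(\mu^2e^{\gamma_E}/4)^\eps$. Each vertex is numbered after its parent. For $\alpha_s=0$ the result, proved in appendix~\ref{ap:exp}, is
\begin{align}
\label{eq:S}
 S&=\av{\exp E}\;,\\
\label{eq:E}
 E&=\Omega(\eps)+\frac{\beta}{\eps}\bigl[\Omega(\eps)-\rho_\eps\,\Omega(2\eps)\bigr]+\order(\alpha^3)\;,
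\end{align}
where
\begin{equation}
 \rho_\eps=\frac{3(1-\eps)\,\Gamma(1-\eps)^2}{(1-2\eps)(3-2\eps)\,\Gamma(1-2\eps)}
 =1+\frac53\eps+\Bigl(\frac{28}{9}-\frac{\pi^2}{6}\Bigr)\eps^2+\ldots
\end{equation}
Every omitted term of $E$ contains a closed fermion loop. Without such loops, $S=\av{\exp\Omega}$ holds to all orders in $\alpha$ and $\eps$. The $\order(\alpha^3)$ term needs no new kinematical function either; it is given by Eq.~(\ref{eq:three}).

\subsection{The ray integral}

First we dispose of the rays that meet. If $r'$ is the parent of $r$, the ray along $v_r$ at $r'$ may be reversed in the $(r,r')$ term of Eq.~(\ref{eq:Omega}): one puts $b=-v_r$ and keeps the weight. From now on this is understood. The one degenerate integral is then
\begin{equation}
\label{eq:par}
 I_\eps(v,-v;\tau v)=-\frac{e^{i\pi\eps}\tau^{2\eps}}{2\eps(1-2\eps)}\;.
\end{equation}

For all others put $c=-b$, so that $I_\eps$ is symmetric in $a$ and $c$. If one of them is lightlike, let it be $c$ and put $\ell=c$. Otherwise put $\ell=c+\kappa a$, where $\kappa$ is either root of $\ell^2=0$. Appendix~\ref{ap:I} shows that
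\begin{align}
\label{eq:master}
 I_\eps&=-\frac{a\cdot c}{2\eps\;\ell\cdot a}\,\bigl[T(a)-T(c)\bigr]\;,\\
\label{eq:T}
 T(u)&=(\lambda+i0)^\eps\int_0^\infty\frac{ds}{s+\sigma_0}\prod_{k=1}^\nu(s+\sigma_k)^\eps\;,
\end{align}
where $T(c)$ is omitted if $c^2=0$. The parameters are $\sigma_0=(\ell\cdot x-i0)/\ell\cdot u$ and
\begin{equation}
\label{eq:sigma}
\begin{array}{llll}
 u^2=0:&\nu=1\;,&\lambda=-2u\cdot x\;,&\sigma_1=(x^2-i0)/(2u\cdot x)\;,\\[1ex]
 u^2=1:&\nu=2\;,&\lambda=-1\;,&\sigma_{1,2}=u\cdot x\pm\bigl(\sqrt{(u\cdot x)^2-x^2}+i0\bigr)\;.
\end{array}
\end{equation}
All functions are on their principal branch. These formulae hold directly in the physical region, for timelike and spacelike $x$.

Subtracting $(s+\sigma_0)^{\nu\eps}$ from the product in Eq.~(\ref{eq:T}) gives the expansion
\begin{align}
\label{eq:Texp}
 T(u)&=(\lambda+i0)^\eps\Bigl\{-\frac{\sigma_0^{\nu\eps}}{\nu\eps}+\sum_{j\geq1}\frac{\eps^j}{j!}K_j\Bigr\}\;,\\
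 K_j&=\int_0^\infty\frac{ds}{s+\sigma_0}\Bigl\{\Bigl[\sum_{k=1}^\nu\log(s+\sigma_k)\Bigr]^j-\bigl[\nu\log(s+\sigma_0)\bigr]^j\Bigr\}\;.
\end{align}
The $K_j$ converge. The first is $K_1=-\sum_k\Lambda(\sigma_k,\sigma_0)$, with
\begin{equation}
\label{eq:Lambda}
 \Lambda(\sigma,\sigma_0)=\frac{\pi^2}{6}-\Li\Bigl(\frac{\sigma}{\sigma_0}\Bigr)
 -(\log\sigma-\log\sigma_0)\log\Bigl(1-\frac{\sigma}{\sigma_0}\Bigr)\;.
\end{equation}
Up to $\order(\eps)$ we thus have, for $c^2=0$,
\begin{equation}
\label{eq:Inull}
 I_\eps=\frac{(\lambda+i0)^\eps\sigma_0^{\nu\eps}}{2\nu\eps^2}+\frac12\sum_{k=1}^\nu\Lambda(\sigma_k,\sigma_0)\;.
\end{equation}
For two massive rays, with primes marking the parameters of $T(c)$,
\begin{align}
\label{eq:Imass}
 I_\eps=\frac{a\cdot c}{2\,\ell\cdot a}\Bigl\{&(\log\sigma_0-\log\sigma_0')
 \Bigl(\frac1\eps+i\pi+\log\sigma_0+\log\sigma_0'\Bigr)\nonumber\\
 &+\sum_{k=1}^2\bigl[\Lambda(\sigma_k,\sigma_0)-\Lambda(\sigma_k',\sigma_0')\bigr]\Bigr\}\;.
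\end{align}

\subsection{The finite part}

Charge conservation removes the double poles, and the remaining pole does not depend on the lifetimes (appendix~\ref{ap:I}):
\begin{equation}
\label{eq:g}
 \Omega(\eps)=\frac{g}{2\eps}+\Omega_0(\tau)+\eps\,\Omega_1(\tau)+\ldots\;,\qquad
 g=-\frac{\alpha}{\pi}\sum_{r>r'}\sum_{i\in r}\sum_{j\in r'}q_iq_jh_{ij}\;.
\end{equation}
For two massive rays $h_{ij}=(\chi-i\pi\theta)\coth\chi$, with $\cosh\chi=|u_i\cdot u_j|$. Otherwise $h_{ij}=\log|2u_i\cdot u_j|-i\pi\theta$. Here $\theta=1$ if $u_i\cdot u_j>0$, and $\theta=0$ if not.

The poles of $E$ can therefore be taken out of the average. Appendix~\ref{ap:conv} shows that the rest may be expanded in $\eps$ under the integral sign. Order by order in $\alpha$ we find $S=Z\,[R+\order(\eps)]$, with
\begin{align}
 Z&=\exp\Bigl\{\frac{g}{2\eps}+\beta g\Bigl(\frac{1}{4\eps^2}-\frac{5}{12\eps}\Bigr)+\ldots\Bigr\}\;,\\
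\label{eq:R}
 R&=\av{\exp\Bigl\{\Omega_0-\beta\Bigl[\Omega_1+\frac53\Omega_0+\Bigl(\frac79-\frac{\pi^2}{24}\Bigr)g\Bigr]+\ldots\Bigr\}}\;.
\end{align}
The dots are the $\order(\alpha^3)$ fermion loop terms. In particular, the electroweak two loop correction for any decay tree is
\begin{equation}
\label{eq:R2}
 R^{(2)}=\frac12\av{\Omega_0^2}-\beta\Bigl[\av{\Omega_1}+\frac53\av{\Omega_0}+\Bigl(\frac79-\frac{\pi^2}{24}\Bigr)g\Bigr]\;.
\end{equation}

One integration can always be done. Since $\Omega$ is homogeneous of degree $2\eps$ in $\tau$, we have $\Omega_0(\xi\tau)=\Omega_0(\tau)+g\log\xi$. Putting $\tau_r=\xi t_r$ with $t_n=1$ and integrating over $\xi$, the sum of all photon exchanges becomes
\begin{equation}
\label{eq:allorder}
 R\big|_{N_f=0}=\Gamma(n+g)\int_0^\infty dt_1\cdots dt_{n-1}\,
 \frac{z_1\cdots z_n\;e^{\Omega_0(t)}}{(z_1t_1+\cdots+z_nt_n)^{n+g}}\;.
\end{equation}
The number of integrations does not grow with the number of loops.

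\subsection{Gluons}

Let ${\bf T}_i$ be the colour charge of ray $i$. For the two rays of a resonance it is plus or minus the total colour charge of its stable descendants. Let $\Omega_s$ be Eq.~(\ref{eq:Omega}) with $\alpha q_iq_j$ replaced by $\alpha_s{\bf T}_i\cdot{\bf T}_j$. For any decay tree
\begin{equation}
\label{eq:mixed}
 S^{(\alpha_s)}=\av{\Omega_s}\;,\qquad S^{(\alpha\alpha_s)}=\av{\Omega\,\Omega_s}\;.
\end{equation}

Now let all resonances be colourless, and let $P$ project on the states in which the partons of each vertex form a singlet. Then $PH=H$, so the second order cross section involves $S^{(\alpha_s^2)}$ only through
\begin{equation}
\label{eq:qcd}
 PS^{(\alpha_s^2)}P=\frac{(\alpha_sC_\eps/\pi)^2}{2(N_c^2-1)}\sum_{r>r'}\sum_{i,j\in r}\sum_{k,l\in r'}
 ({\bf T}_i\cdot{\bf T}_j)({\bf T}_k\cdot{\bf T}_l)\av{I_{ik}I_{jl}}P\;,
\end{equation}
where $I_{ik}=I_\eps(u_i,u_k;x_r-x_{r'})$. Both equations are exact in $\eps$ and are derived in appendix~\ref{ap:qcd}.

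\subsection{Soft bremsstrahlung}

Let $J^\mu(k;\tau)$ be the Fourier transform of the current carried by the rays. By appendix~\ref{ap:exp}, each real soft photon adds a factor $-ie\,\varepsilon^*\!\cdot J(k;\tau)$ inside the average (\ref{eq:S}). If $v_r\cdot k\ll\Gamma_r$ for all $r$, the phases $e^{ik\cdot x_r}$ can be dropped and the two rays of each resonance cancel. This leaves the ordinary eikonal current of the stable particles.

\section{One and Two Resonances}
\label{sec:two}

\subsection{One resonance}

As a check, take $f\bar f\to V\to f\bar f$ with massless fermions, so that $x=\tau v$. Eqs (\ref{eq:par}) and (\ref{eq:master}) give
\begin{equation}
 F_\eps=\frac{e^{i\pi\eps}\tau^{2\eps}}{2\eps^2}\Bigl\{Q_V^2\Bigl(1+\frac{\eps}{1-2\eps}\Bigr)
 +\sum_{i,j}q_iq_j\;{}_2F_1\Bigl(1,-\eps;1-\eps;1-\frac{m^2}{2p_i\cdot p_j}\Bigr)\Bigr\}\;,
\end{equation}
with $i$ incoming and $j$ outgoing. The average follows from
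\begin{equation}
 4^{-\eps}e^{i\pi\eps}\av{\tau^{2\eps}}=\Gamma(1+2\eps)\Bigl(\frac{M^2-p^2}{m}\Bigr)^{-2\eps}.
\end{equation}
This reproduces the one loop result of Ref.~\cite{ABGS}, Eq.~(15), to all orders in $\eps$. Because $\Omega$ is a pure power of $\tau$, the $L$ photon term is
\begin{equation}
\label{eq:iter}
 \frac{\av{\Omega^L}}{L!}=\frac{\Gamma(1+2L\eps)}{\Gamma(1+2\eps)^L}\,\frac{\av{\Omega}^L}{L!}\;.
\end{equation}
For $L=2$ this is the iteration found there from the two loop diagrams.

\subsection{Two resonances}

For $n=2$ define $\phi_k(t)=\Omega_k(t,1)$ and
\begin{equation}
 Y(t)=1-\gamma_E-\log(z_1t+z_2)\;,\qquad [dt]=\frac{z_1z_2\,dt}{(z_1t+z_2)^2}\;.
\end{equation}
A function of degree $\delta$ has the average $\Gamma(2+\delta)\int[dt]\,(z_1t+z_2)^{-\delta}f(t,1)$. Expanding this gives all quantities in Eq.~(\ref{eq:R2}) as single integrals:
\begin{align}
 \av{\Omega_0}&=\int_0^\infty[dt]\,(\phi_0+gY)\;,\nonumber\\
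\label{eq:pair}
 \av{\Omega_0^2}&=\int_0^\infty[dt]\,(\phi_0+gY)^2+\Bigl(\frac{\pi^2}{6}-1\Bigr)g^2\;,\\
 \av{\Omega_1}&=\int_0^\infty[dt]\,(\phi_1+2Y\phi_0+gY^2)+\Bigl(\frac{\pi^2}{6}-1\Bigr)g\;.\nonumber
\end{align}
Neighbouring vertices contribute only constants and powers of $\log t$ to the $\phi_k$. The remaining pair of vertices is separated by $x=v_2-tv_1$ in pair production, and by $x=v_2+tv_1$ in a cascade.

If the stable charged particles are massless, the last integration can be done in terms of multiple polylogarithms. Let $t_k$ run over zero and the roots in $t$ of $x^2$, of $u_i\cdot x$, and of the Gram determinants of $(u_i,u_j,x)$, omitting those that vanish identically. Appendix~\ref{ap:poly} shows that the $L$ loop term of Eq.~(\ref{eq:allorder}) has the form
\begin{equation}
\label{eq:form}
 \sum_k\frac{z_2}{z_2+t_kz_1}\,G_k^{(L)}\;,
\end{equation}
where the $G_k^{(L)}$ are combinations of multiple polylogarithms of weight at most $2L$, with coefficients independent of the $z_r$. The same holds for the full $R^{(2)}$. Thus one fixed set of denominators serves for all orders, and each occurs only to the first power.

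Unlike Eq.~(\ref{eq:iter}), the result is not an iteration of the one loop term. Exponentiating $\av{\Omega_0}$ misses $V/2$ at two loops, where $V=\av{\Omega_0^2}-\av{\Omega_0}^2$. For one resonance $V=\pi^2g^2/6$ is a constant. For two it depends on the virtualities.

To see this, take a neutral pair and split $g=g_{10}+g_{20}+g_{21}$ according to the vertices. For $z_1/z_2\to+\infty$ the average concentrates at $t=0$. There the $(2,1)$ term of $\phi_0$ has a finite limit, by Eq.~(\ref{eq:Inull}). Hence $\Omega_0$ reduces to $g_{10}\log\tau_1+(g_{20}+g_{21})\log\tau_2$ plus a constant. The two logarithms are independent and each has variance $\pi^2/6$, so
\begin{equation}
 V\to\frac{\pi^2}{6}\bigl[g_{10}^2+(g_{20}+g_{21})^2\bigr]\;.
\end{equation}
In the opposite limit $g_{10}$ and $g_{20}$ are interchanged. The two limits differ by $\pi^2g_{21}(g_{20}-g_{10})/3$, which is non-zero for generic angles.

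\subsection{The Coulomb limit}

Slow $W$ pairs test the imaginary parts of the exchange between the two decay vertices. Let $v_1\cdot v_2=\cosh\chi$ with $\chi\ll1$. The finite part of Eq.~(\ref{eq:Imass}) for the two $W$ rays at these vertices tends to $(i\pi/\chi)\log[2\chi\max(\tau_1,\tau_2)]$. Adding the two exchanges with the production vertex, the term of order $1/\chi$ in $\Omega_0$ is $(i\alpha/\chi)\log\min(\tau_1,\tau_2)$ plus a constant. Its exponential averages to a multiple of $(z_1+z_2)^{-i\alpha/\chi}$. The resulting dependence of $|R|^2$ on the virtualities is, to first order,
\begin{equation}
 -\frac{2\alpha}{\chi}\arctan\frac{p_1^2+p_2^2-2m^2}{2m\Gamma}\;.
\end{equation}
This is the known behaviour of the off-shell Coulomb correction \cite{Coulomb} many widths above threshold.

\section{The Small Print}

\paragraph{Thresholds and overlapping channels.} The eikonal rules neglect recoil. They fail within a few widths of a threshold, as does the scheme of Ref.~\cite{AOW}. We also treat one decay tree at a time, and do not consider regions where two different trees are resonant together.

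\paragraph{Subleading poles.} Eq.~(\ref{eq:amp}) is the leading term in $\Gamma/m$. If one counts $\Gamma/m\sim\alpha$, a second order prediction also needs the subleading terms at tree level and one loop. These have to be taken from an off-shell calculation.

\paragraph{Fermion masses.} Every particle is taken to be either massless or much heavier than the widths. A fermion mass comparable to a width would change the terms proportional to $\beta$.

\paragraph{Coloured resonances.} Eqs (\ref{eq:S})--(\ref{eq:mixed}) apply to top quarks, but Eq.~(\ref{eq:qcd}) does not. For them the three gluon vertex contributes, and we have not computed it.

\section{Gauge Invariance}

A ray starting at $x_r$ carries a current with divergence $q_i\delta(x-x_r)$. The weights at each vertex sum to zero, so the current is conserved for every value of the lifetimes. Terms in the photon propagator proportional to $k_\mu$ or $k_\nu$ therefore drop out of $E$. The gluon exchanges in Eqs (\ref{eq:mixed}) and (\ref{eq:qcd}) are protected in the same way by colour conservation.

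The widths and virtualities occur only in the weight of the average, so they cannot disturb these cancellations. The other ingredients of Eq.~(\ref{eq:amp}), the pole positions and $H$, are gauge invariant by themselves \cite{AOW,BCSZ}.

\section{Summary}

At fixed decay times the non-factorizable photonic corrections exponentiate, and the exponent is a sum of dilogarithms. This determines them to all orders for any tree of resonances. To obtain the electroweak two loop amplitude at the leading pole one has to
\begin{itemize}
\item compute the on-shell production and decay amplitudes, which form $H$;
\item list the rays of section~\ref{sec:kin};
\item obtain $g$ and $\Omega_0$ from Eqs (\ref{eq:par}), (\ref{eq:Inull}) and (\ref{eq:Imass}), and $\Omega_1$ from Eq.~(\ref{eq:Texp});
\item evaluate Eq.~(\ref{eq:R}) to second order, which for two resonances means the integrals (\ref{eq:pair}).
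\end{itemize}
Gluons are added through Eqs (\ref{eq:mixed}) and (\ref{eq:qcd}). Two gluon exchange with coloured resonances remains open.

\appendix

\section{Proof of Eqs (\ref{eq:S}) and (\ref{eq:E})}
\label{ap:exp}

Let a resonance emit photons $k_1,\ldots,k_l$ in this order, and let its descendants emit a total soft momentum $K$. Put $K^{(j)}=K+k_{j+1}+\cdots+k_l$. Relative to the lowest order propagator, the line gives
\begin{equation}
 iz\prod_{j=0}^l\frac{1}{iz+v\cdot K^{(j)}}\prod_{j=1}^le_0Qv^{\mu_j}\;,
\end{equation}
with $e_0$ the bare charge. Since ${\rm Re}\,z>0$, each propagator equals $-i\int_0^\infty dy_j\exp[-y_j(z-iv\cdot K^{(j)})]$. With $s_j=y_0+\cdots+y_{j-1}$ and $\tau=y_0+\cdots+y_l$ the line becomes
\begin{equation}
 \int_0^\infty d\tau\,ze^{-z\tau}e^{i\tau v\cdot K}\int_{0<s_1<\cdots<s_l<\tau}\;
 \prod_{j=1}^l\bigl(-ie_0Qv^{\mu_j}e^{is_jv\cdot k_j}ds_j\bigr)\;.
\end{equation}
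The sum over the orderings of the photons lets each $s_j$ run independently from $0$ to $\tau$. A stable line gives the same product with $s_j$ running along its ray.

The factors $e^{i\tau v\cdot K}$ of all resonances upstream of a photon combine into $e^{ik\cdot x_r}$, where $x_r$ is the vertex at which the emitting line starts. Summed over all attachments, the amplitude for any set of photons, on or off shell, is therefore $\av{\prod_j[-ie_0J^{\mu_j}(k_j;\tau)]}$, with
\begin{equation}
 J^\mu(k;\tau)=\sum_r\sum_{i\in r}q_iu_i^\mu\int_0^\infty ds\,e^{ik\cdot(x_r+su_i)}\;.
\end{equation}

Joining the photons by the Green functions of the massless theory shows that $S$ is the average of the generating functional with source $J$. Its logarithm $E$ is the sum of the connected Green functions contracted with $J$. Without fermions only the free two point function is present. With fermions the odd functions vanish by Furry's theorem, and the four point function first contributes at $\order(\alpha^4)$.

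Up to gauge terms, the full bare propagator is the free one times $\sum_jd_j(-k^2)^{-j\eps}$, where $d_j\propto e_0^{2j}$. One has $d_0=1$ and
\begin{equation}
 d_1=-\frac{e_0^2N_f}{(4\pi)^{2-\eps}}\,\frac{8\,\Gamma(\eps)\Gamma(2-\eps)^2}{\Gamma(4-2\eps)}\;,
\end{equation}
while $d_2$ follows from the two loop vacuum polarization \cite{Grozin}. The Fourier transform of the $j$-th term is a multiple of $(-x^2+i0)^{-1+(j+1)\eps}$. Exchanges between rays of the same vertex are scaleless. Hence
\begin{equation}
\label{eq:three}
 E=\frac{e_0^2}{4\pi^{2-\eps}}\sum_{j=0}^2d_j\,\frac{\Gamma(1-(j+1)\eps)}{4^{j\eps}\,\Gamma(1+j\eps)}\,F_{(j+1)\eps}+\order(\alpha^4)\;.
\end{equation}
Now insert $e_0^2=4\pi\alpha(\mu^2e^{\gamma_E}/4\pi)^\eps(1+\beta/\eps+\ldots)$. To second order the term $j=0$ is $(1+\beta/\eps)\Omega(\eps)$, and the term $j=1$ is $-(\beta/\eps)\rho_\eps\Omega(2\eps)$. This is Eq.~(\ref{eq:E}).

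\section{Proof of Eqs (\ref{eq:master}) and (\ref{eq:g})}
\label{ap:I}

We start with the reversal of a ray. The difference $I_\eps(a,v;\tau v)-I_\eps(a,-v;\tau v)$ is an integral over the whole line $-\infty<t<\infty$. A shift of $t$ removes $\tau$, so it is scaleless and vanishes. For $a=v$ the reversed integral is $e^{i\pi\eps}\int_0^\infty dy\,y\,(\tau+y)^{-2+2\eps}$, which gives Eq.~(\ref{eq:par}).

In the other cases take $\eps<0$ and put $f(y)=(-y^2+i0)^{-1+\eps}$. Because $\ell^2=0$, the square $(y+\xi\ell)^2$ is linear in $\xi$, and
\begin{equation}
 \Phi(y)\equiv\int_0^\infty d\xi\,f(y+\xi\ell)=\frac{(-y^2+i0)^\eps}{2\eps\,(\ell\cdot y-i0)}\;.
\end{equation}
To find the sign of $i0$ in the denominator, write $f$ as a superposition of $e^{-i\omega y^2}$ with $\omega>0$. The $\xi$ integral then gives $1/[2i\omega(\ell\cdot y-i0)]$.

We claim that
\begin{equation}
\label{eq:stokes}
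 \int_0^\infty\!ds\int_0^\infty\!dt\,f(x+sa+tc)=\int_0^\infty\!ds\,\Phi(x+sa)+\kappa\int_0^\infty\!dt\,\Phi(x+tc)\;,
\end{equation}
with $\kappa=0$ if $c^2=0$. For $\kappa\geq0$, cut the quadrant along $s=\kappa t$. The substitutions $(s,t)\to(s+\kappa\xi,\xi)$ and $(s,t)\to(\kappa\xi,t+\xi)$ in the two sectors give the two terms.

The case $\kappa<0$ arises only if $b$ is an incoming or a reversed ray. Then $x$, $a$ and $c$ all lie inside the forward light cone, so $f$ and $\Phi$ are smooth on the quadrant. Integrating $f=-(\partial_t+\kappa\partial_s)\Phi$ gives Eq.~(\ref{eq:stokes}) again. There is no term from infinity, as $\Phi$ has degree $2\eps-1$.

From $\ell^2=0$ we have $\kappa=-\ell\cdot c/\ell\cdot a$. Moreover
\begin{equation}
 [-(x+su)^2+i0]^\eps=(\lambda+i0)^\eps\prod_{k=1}^\nu(s+\sigma_k)^\eps\;,
\end{equation}
because the phases agree at large $s$ and both sides are continuous when the $i0$ is kept finite. Inserting these relations in Eq.~(\ref{eq:stokes}) proves Eq.~(\ref{eq:master}).

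Each term of $K_1$ vanishes at $\sigma_k=\sigma_0$, and its derivative with respect to $\sigma_k$ is $(\log\sigma_k-\log\sigma_0)/(\sigma_k-\sigma_0)$. The same is true of $-\Lambda$. The cuts of the last two terms of $\Lambda$ at $\sigma_k/\sigma_0>1$ cancel, so the two functions agree in the whole cut plane.

It remains to find the poles. In Eq.~(\ref{eq:Imass}) choose $\ell\cdot a=\sinh\chi$. Then $\sigma_0/\sigma_0'=-\kappa$, and $\log\sigma_0-\log\sigma_0'$ equals $\chi-i\pi$ for $a\cdot c<0$ and $-\chi$ for $a\cdot c>0$. The pole is $-h/(2\eps)$. Eq.~(\ref{eq:par}) has the same form, with $h=1$.

In Eq.~(\ref{eq:Inull}) use $\log\sigma_0=\log(-2c\cdot x+i0)-\log(-2a\cdot c+i0)$. The poles are $-h/(2\eps)$, plus
\begin{equation}
 \frac{1}{4\eps^2}+\frac{\log(-2u\cdot x+i0)-i\pi/2}{2\eps}
\end{equation}
for each lightlike $u\in\{a,c\}$. This term does not depend on the other ray. It cancels in the sum over the rays of the other vertex, which proves Eq.~(\ref{eq:g}).

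\section{Convergence of the lifetime integrals}
\label{ap:conv}

First we show that for almost all $\tau$ the contour in Eq.~(\ref{eq:T}) is not pinched. For $\kappa<0$ all $\sigma$'s are positive. The equality $\sigma_1=\sigma_2$ needs $x\parallel u$, which for generic $\tau$ means $x=\tau_rv_r$ and $u=v_r$; then again they are positive.

Suppose finally that $\kappa\geq0$ and $\sigma_0=\sigma_k<0$. The point $y=x-\sigma_0u$ satisfies $y^2=\ell\cdot y=0$, so $y=\zeta\ell$. If $\zeta\leq0$, the half-line $y+\xi\ell$ reaches the origin. It lies in the integration region, so the two rays would meet, contrary to our assumption. If $\zeta>0$, then near this point $-y^2+i0\simeq-2\zeta(\ell\cdot y-i0)$. Both singularities are thus on the same side of the contour.

Let $D(\tau)$ be the largest of $2$, $|\lambda|^{\pm1}$, $|\sigma_k|^{\pm1}$ for $k\geq0$, and the inverse distances between distinct $\sigma$'s. Take $|\eps|\leq\eta<1/4$. In the subtracted integral that leads to Eq.~(\ref{eq:Texp}), pass each singular point on a semicircle of radius $1/(3D)$. For $s<2D$ the numerator is $\order(D^{2\eta})$, and $\int|ds/(s+\sigma_0)|=\order(\log D)$. For $s>2D$ the numerator is $\order(Ds^{2\eta-1})$. Together,
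\begin{equation}
 |\eps^2I_\eps|\leq{\rm const}\cdot D^{2\eta}\log D\;.
\end{equation}

The quantities that define $D$ are algebraic in $\tau$ and finite almost everywhere. So $D$ is bounded by a polynomial divided by the modulus of a non-zero polynomial. A sufficiently small power of $D$ is therefore integrable with the weight $\prod_re^{-\Gamma_r\tau_r/2}$.

At any fixed order we can thus choose $\eta$ so that the products of ray integrals have an integrable bound on the circle $|\eps|=\eta$. By Cauchy's formula, the Laurent expansion commutes with the average.

\section{Proof of Eqs (\ref{eq:mixed}) and (\ref{eq:qcd})}
\label{ap:qcd}

The first part of appendix~\ref{ap:exp} also holds for gluons, with the colour matrices ordered along each line. For a single gluon the order is irrelevant, and colour conservation moves the charge of a resonance to its descendants. This gives $\Omega_s$. Photon vertices commute with colour, and photon--gluon mixing through a quark loop vanishes because ${\rm Tr}\,T^a=0$. At fixed $\tau$ the mixed term is therefore $\Omega\,\Omega_s$.

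For colourless resonances and partons $i,j$ of the same vertex, invariance under colour rotations gives
\begin{equation}
\label{eq:proj}
 PT_i^aP=0\;,\qquad PT_i^aT_j^bP=\frac{\delta^{ab}}{N_c^2-1}\,{\bf T}_i\cdot{\bf T}_j\,P\;.
\end{equation}
The projector is a product over the vertices. By the first relation, a diagram vanishes if exactly one gluon ends on the rays of some vertex. It is scaleless if no gluon connects different vertices.

At $\order(\alpha_s^2)$ at most four gluon ends lie on rays. The only diagrams left are thus those with two gluons exchanged between the same two vertices. In particular the three gluon vertex, the gluon self energy and the coupling counterterm drop out.

By the second relation in Eq.~(\ref{eq:proj}), the colour factor does not depend on the order along a ray. The orderings then add up to $\frac12I_{ik}I_{jl}$. The colour factor is $({\bf T}_i\cdot{\bf T}_j)({\bf T}_k\cdot{\bf T}_l)/(N_c^2-1)$, which gives Eq.~(\ref{eq:qcd}).

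\section{Proof of Eq.~(\ref{eq:form})}
\label{ap:poly}

We use two standard properties of multiple polylogarithms \cite{Brown}. The differential of an iterated integral of the forms $ds/(s+\sigma_k)$, taken from $0$ to $\infty$, is a sum of such integrals of one weight less times $d\log\sigma_k$ or $d\log(\sigma_k-\sigma_l)$. An integration against $dt/(t-t_k)$ raises the weight by one.

For two resonances the only massive directions are $\pm v_1$ and $\pm v_2$, and $x$ lies in their plane. The square root in Eq.~(\ref{eq:sigma}) is then $0$, $\sinh\chi$ or $t\sinh\chi$, so all $\sigma$'s are rational in $t$. They satisfy
\begin{equation}
 \lambda\prod_{k=1}^\nu\sigma_k=-x^2\;,\qquad \lambda\prod_{k=1}^\nu(\sigma_k-\sigma_0)=-x_\perp^2\;,
\end{equation}
where $x_\perp$ is the part of $x$ orthogonal to $a$ and $c$. Its square is proportional to the Gram determinant of $(a,c,x)$. For $c^2=0$ we have $\sigma_0\propto c\cdot x$. For two massive rays $x_\perp=0$, and $\sigma_0$ equals $\sigma_1$ or $\sigma_2$.

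All zeros and poles of the $\sigma$'s and of their non-vanishing differences are therefore among the $t_k$. Between consecutive real $t_k$, the functions $\phi_0$ and $\phi_1$ are multiple polylogarithms in $t$ with these singular points, of weight at most two and three.

Put $w=z_2/z_1$. The $L$ loop term is $\int_0^\infty dt\,w\,(t+w)^{-2}f(t)$, where $f$ has weight at most $2L$ and the additional singular point $-w$. Integrate by parts on each interval. Logarithmic divergences at the end points cancel against those of the remaining integral, and the boundary terms have the form (\ref{eq:form}).

In the remaining integral use $f'=f_w/(t+w)+\sum_kf_k/(t-t_k)$, where $f_w$ and the $f_k$ have lower weight, together with
\begin{equation}
 \frac{w}{(t+w)(t-t_k)}=\frac{w}{w+t_k}\Bigl(\frac{1}{t-t_k}-\frac{1}{t+w}\Bigr)\;.
\end{equation}
The terms with $f_k$ integrate to $w/(w+t_k)$ times a function of weight at most $2L$. The term with $f_w$ is an integral of the original type with lower weight. Induction on the weight completes the proof.

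\end{document}
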